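\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[Hardy-Littlewood inequalities without interpolation]{Hardy-Littlewood inequalities on compact quantum groups of Kac type without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Youn established Hardy-Littlewood inequalities on compact matrix quantum groups of Kac type under polynomial growth and under the rapid decay property. We prove both by one short computation, which uses H\"older's inequality and a spectral truncation of the function at a height given by its own partial Fourier sums. No interpolation theorem, weak type estimate, rearrangement or duality is needed. The constant is explicit and has the optimal order as $p\to1$.
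\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Hardy and Littlewood \cite{HL27} asserts that, for $1<p\leq 2$,
\begin{equation}\label{HL}
\sum_{n\in\z}\frac{|\widehat f(n)|^p}{(1+|n|)^{2-p}}\leq C_p\|f\|_{L^p(\tor)}^p\quad\text{for all }f\in L^p(\tor).
\end{equation}
Paley \cite{Pa31} extended it to uniformly bounded orthonormal systems. Analogues are due to Hewitt and Ross \cite{HR74} for compact abelian groups, and to Akylzhanov, Nursultanov and Ruzhansky \cite{ANR19} for compact homogeneous manifolds. For compact matrix quantum groups of Kac type, Youn \cite{Yo18} found weights that are governed by the growth rate or by the rapid decay property.

The aim of this note is to give an elementary proof of Youn's main theorem \cite[Theorem 1.1]{Yo18}, in the following quantitative form. The notation is recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
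Let $\g$ be a compact matrix quantum group of Kac type with natural length function $|\cdot|$, and let $1<p\leq 2$. For $C>0$ put
\[K=\Big(\frac{4C^{2-p}}{p-1}\Big)^{\frac1p}.\]
\begin{enumerate}
\item Suppose that $\gamma>0$ and $\sum_{|\alpha|\leq k}n_\alpha^2\leq C(1+k)^\gamma$ for all $k\geq0$. Then every $f\in L^p(\g)$ satisfies
\begin{equation}\label{main1}
\sum_{\alpha\in\Irr(\g)}\frac{n_\alpha\|\widehat f(\alpha)\|_{S^p_{n_\alpha}}^p}{(1+|\alpha|)^{(2-p)\gamma}}
\leq\sum_{\alpha\in\Irr(\g)}\frac{n_\alpha^{2-\frac p2}\|\widehat f(\alpha)\|_{HS}^p}{(1+|\alpha|)^{(2-p)\gamma}}
\leq K^p\|f\|_p^p.
\end{equation}
\item Suppose that $\beta>0$ and that, for all $k\geq 0$,
\begin{equation}\label{RD}
\|x\|_\infty\leq C(1+k)^\beta\|x\|_2\quad\text{whenever }x\in\mathrm{span}\{u^\alpha_{i,j}:|\alpha|=k\}.
\end{equation}
Put $s_k=\sum_{|\alpha|=k}n_\alpha^2$. Then every $f\in L^p(\g)$ satisfies
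\begin{equation}\label{main2}
\begin{split}
&\sum_{k\geq0}\sum_{|\alpha|=k}\frac{n_\alpha\|\widehat f(\alpha)\|_{S^p_{n_\alpha}}^p}{s_k^{\frac{2-p}{2}}(1+k)^{(2-p)(\beta+1)}}\\
&\qquad\leq\sum_{k\geq0}\frac{\big(\sum_{|\alpha|=k}n_\alpha\|\widehat f(\alpha)\|_{HS}^2\big)^{\frac p2}}{(1+k)^{(2-p)(\beta+1)}}
\leq K^p\|f\|_p^p.
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) of \cite[Theorem 1.1]{Yo18} is the case $C=1$. Note that $K$ does not depend on $\g$, $\gamma$ or $\beta$.

The earlier proofs known to us all rest on interpolation. In \cite{Yo18}, each part is derived from its own Paley-type inequality. For each of these one chooses an auxiliary measure, proves a weak type $(1,1)$ estimate for a sublinear operator, and applies the non-commutative Marcinkiewicz theorem; part (2) also needs a dual form of \eqref{RD}. This scheme goes back to H\"ormander \cite{Ho60} and is followed in \cite{ANR19} and \cite{AMR18} as well. Zhang \cite{Zh23}, and then Ruzhansky and Tulenov \cite{RT24}, gave shorter proofs of a Paley inequality that contains the Schatten norm estimate in (1). They combine a Hausdorff-Young inequality for non-commutative Lorentz spaces, obtained by real interpolation, with H\"older's inequality for those spaces.

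We work instead with the partial Fourier sums $g_R$ of $f$. The Cauchy-Schwarz inequality gives $\|g_R\|_\infty\leq\sqrt R\,\|g_R\|_2$, and we truncate $f$ at exactly this height. As the height grows at least like $\sqrt R$, it can replace $R$ as the variable of integration, and what remains is a scalar integral. The argument is valid in any von Neumann algebra with a normal faithful tracial state, and the two parts of Theorem \ref{main} are two choices of its parameters.

The ingredients have classical precedents. Truncation at a variable height is the device behind Marcinkiewicz's theorem. Matching a height with the supremum norm of a low frequency part is the idea of the proof of Sobolev embeddings by Chemin and Xu \cite{CX97}, where the frequency is chosen in terms of the height. On $\tor$, the bound for partial sums that arises in our proof is a case of Jawerth's embedding \cite{Ja77}, which Vyb\'iral \cite{Vy08} proved without interpolation by means of rearrangements. None of these results is used below.

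Section \ref{paley} contains the computation and Section \ref{HLsec} deduces Theorem \ref{main}. Section \ref{remarks}, which is not needed for the proof, discusses other weights and the size of $K$.

\section{Preliminaries}\label{prelim}

\subsection{Non-commutative $L^p$-spaces}

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. For $1\leq p<\infty$, the space $L^p(\M)$ is the completion of $\M$ for the norm $\|x\|_p=\tau(|x|^p)^{1/p}$, and $\|x\|_\infty$ is the operator norm. We use the basic inequalities
\[|\tau(x^*y)|\leq\|x\|_2\|y\|_2,\qquad|\tau(x^*y)|\leq\|x\|_\infty\|y\|_1,\qquad\|x\|_1\leq\|x\|_p;\]
see \cite{PX03}. If $H\subseteq\M$ is a finite dimensional subspace with orthonormal basis $(e_m)$, the orthogonal projection onto $H$ is $f\mapsto\sum_m\tau(e_m^*f)e_m$. This formula defines a continuous map $L^p(\M)\to H$ for every $p\geq1$.

\subsection{Fourier analysis on compact quantum groups}

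We refer to \cite{Wo87} and \cite{Ti08} for the general theory. Let $\g$ be a compact quantum group of Kac type. Its Haar state $h$ is a normal faithful trace on $L^\infty(\g)$, and $L^p(\g)$ is the associated $L^p$-space. For each $\alpha\in\Irr(\g)$ fix an irreducible unitary corepresentation $u^\alpha=(u^\alpha_{i,j})_{1\leq i,j\leq n_\alpha}$ in that class. The Schur orthogonality relations say that the elements $\sqrt{n_\alpha}\,u^\alpha_{i,j}$ are orthonormal in $L^2(\g)$.

The Fourier coefficients of $f\in L^1(\g)$ are the matrices with entries $\widehat f(\alpha)_{i,j}=h((u^\alpha_{j,i})^*f)$. Hence the projection $P_\alpha$ onto $H_\alpha=\mathrm{span}\{u^\alpha_{i,j}:1\leq i,j\leq n_\alpha\}$ satisfies
\begin{equation}\label{planch}
P_\alpha f=n_\alpha\tr(\widehat f(\alpha)u^\alpha),\qquad\|P_\alpha f\|_2^2=n_\alpha\|\widehat f(\alpha)\|_{HS}^2.
\end{equation}
Here $\|A\|_{S^p_n}=\tr(|A|^p)^{1/p}$ for $A\in M_n$, and $\|A\|_{HS}=\|A\|_{S^2_n}$.

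If $\g$ is a compact matrix quantum group, fix a finite generating subset of $\Irr(\g)$ that is closed under conjugation. The natural length $|\alpha|$ is the least $k\geq0$ such that $\alpha$ occurs in a tensor product of $k$ generators. There are finitely many $\alpha$ of each length. Condition \eqref{RD} is the rapid decay property of Vergnioux \cite{Ve07}.

\section{A Paley-type inequality}\label{paley}

In this section $(\M,\tau)$ is any von Neumann algebra with a normal faithful tracial state. For $f\in\M$, let $\mu$ be the spectral distribution of $|f|$ with respect to $\tau$, and put
\[\Phi_f(t)=\int\min\{x^2,tx\}\,d\mu(x),\qquad t>0.\]
For $1<p<2$, Tonelli's theorem gives
\begin{equation}\label{scalar}
\int_0^\infty t^{p-2}\Phi_f(t)\frac{dt}{t}
=\int\Big(\frac{x^p}{p-1}+\frac{x^p}{2-p}\Big)d\mu(x)=\frac{\|f\|_p^p}{(p-1)(2-p)}.
\end{equation}

\begin{lemma}\label{cut}
Let $f,g\in\M$ and $t>0$. If $\tau(g^*f)=\|g\|_2^2$ and $\|g\|_\infty\leq t$, then $\|g\|_2^2\leq2\Phi_f(t)$.
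\end{lemma}

\begin{proof}
Let $e=1_{[0,t]}(|f|)$, so that $|fe|=|f|e$ and $|f(1-e)|=|f|(1-e)$. Then
\begin{align*}
\|g\|_2^2=\tau(g^*fe)+\tau(g^*f(1-e))
&\leq\tfrac12\|g\|_2^2+\tfrac12\tau(|f|^2e)+t\,\tau(|f|(1-e))\\
&\leq\tfrac12\|g\|_2^2+\Phi_f(t).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{general}
Let $(H_i)_{i\in I}$ be mutually orthogonal finite dimensional subspaces of $\M$, with projections $P_i$. Suppose that $d_i,\rho_i>0$ satisfy
\begin{equation}\label{hyp}
\|x\|_\infty\leq d_i\|x\|_2\quad(x\in H_i),\qquad\sum_{i:\,\rho_i\leq R}d_i^2\leq R\quad(R>0).
\end{equation}
Then, for $1<p\leq2$ and $f\in L^p(\M)$,
\[\sum_{i\in I}\Big(\frac{d_i}{\rho_i}\Big)^{2-p}\|P_if\|_2^p\leq\frac{4}{p-1}\|f\|_p^p.\]
\end{theorem}

\begin{proof}
The case $p=2$ follows from Bessel's inequality, so let $p<2$. We may assume that $I$ is finite, then by density that $f\in\M$, and finally that $P_if\neq0$ for all $i$. For $R\geq R_0:=\min_i\rho_i$ put
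\[g_R=\sum_{\rho_i\leq R}P_if,\qquad t(R)=\sqrt R\,\|g_R\|_2>0.\]
By H\"older's inequality, \eqref{hyp} and orthogonality,
\begin{equation}\label{holder}
\sum_{\rho_i\leq R}d_i^{2-q}\|P_if\|_2^q\leq R^{1-\frac q2}\|g_R\|_2^q\qquad(1\leq q<2).
\end{equation}
The case $q=1$ shows that $\|g_R\|_\infty\leq t(R)$. Also $\tau(g_R^*f)=\|g_R\|_2^2$, since $g_R$ is an orthogonal projection of $f$. Thus Lemma \ref{cut} applies with $g=g_R$ and $t=t(R)$.

Writing $\rho_i^{p-2}=(2-p)\int_{\rho_i}^\infty R^{p-3}dR$ and using \eqref{holder} with $q=p$, we get
\begin{align*}
\sum_{i\in I}\Big(\frac{d_i}{\rho_i}\Big)^{2-p}\|P_if\|_2^p
&\leq(2-p)\int_{R_0}^\infty R^{\frac p2-1}\|g_R\|_2^p\,\frac{dR}{R}\\
&=(2-p)\int_{R_0}^\infty t(R)^{p-2}\|g_R\|_2^2\,\frac{dR}{R}\\
&\leq2(2-p)\int_{R_0}^\infty t(R)^{p-2}\Phi_f(t(R))\,\frac{dR}{R}.
\end{align*}
Now $\|g_R\|_2$ is a non-decreasing step function of $R$ with finitely many steps. On each step we have $dR/R=2\,dt/t$. The images of different steps are disjoint, because $t(R)$ is strictly increasing. So the last expression is at most
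\[4(2-p)\int_0^\infty t^{p-2}\Phi_f(t)\frac{dt}{t},\]
which equals $\frac{4}{p-1}\|f\|_p^p$ by \eqref{scalar}.
\end{proof}

\section{Hardy-Littlewood inequalities}\label{HLsec}

We now prove Theorem \ref{main} by applying Theorem \ref{general} in $\M=L^\infty(\g)$. H\"older's inequality for the singular values of $\widehat f(\alpha)$, together with \eqref{planch}, gives
\begin{equation}\label{schatten}
n_\alpha\|\widehat f(\alpha)\|_{S^p_{n_\alpha}}^p\leq n_\alpha^{2-\frac p2}\|\widehat f(\alpha)\|_{HS}^p=n_\alpha^{2-p}\|P_\alpha f\|_2^p.
\end{equation}

\subsection{Polynomial growth}

The first inequality in \eqref{main1} follows from \eqref{schatten}. For the second, take the spaces $H_\alpha$ with
\[d_\alpha=n_\alpha,\qquad\rho_\alpha=C(1+|\alpha|)^\gamma.\]
If $x=\sum_{i,j}c_{i,j}u^\alpha_{i,j}$, the Cauchy-Schwarz inequality and the unitarity of $u^\alpha$ give
\[\|x\|_\infty^2\leq\Big(\sum_{i,j}|c_{i,j}|^2\Big)\Big\|\sum_{i,j}(u^\alpha_{i,j})^*u^\alpha_{i,j}\Big\|_\infty=n_\alpha\|x\|_2^2\cdot n_\alpha.\]
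This is the first condition in \eqref{hyp}. The second is the growth assumption, applied to the largest $k$ with $C(1+k)^\gamma\leq R$; if there is no such $k$, the sum is empty. By the equality in \eqref{schatten}, the conclusion of Theorem \ref{general} is the second inequality in \eqref{main1}.\qed

\subsection{The rapid decay property}

Let $P_k=\sum_{|\alpha|=k}P_\alpha$ be the projection onto $H_k=\bigoplus_{|\alpha|=k}H_\alpha$, so that $\|P_kf\|_2^2=\sum_{|\alpha|=k}n_\alpha\|\widehat f(\alpha)\|_{HS}^2$. Summing \eqref{schatten} and using H\"older's inequality, we obtain
\[\sum_{|\alpha|=k}n_\alpha\|\widehat f(\alpha)\|_{S^p_{n_\alpha}}^p\leq s_k^{\frac{2-p}{2}}\|P_kf\|_2^p,\]
which gives the first inequality in \eqref{main2}. For the second, take the spaces $H_k$ with
\[d_k=C(1+k)^\beta,\qquad\rho_k=C^2(1+k)^{2\beta+1}.\]
The first condition in \eqref{hyp} is \eqref{RD}. The second holds because $\rho_k$ increases and $\sum_{l\leq k}d_l^2\leq(1+k)d_k^2=\rho_k$. Since $d_k/\rho_k=C^{-1}(1+k)^{-(\beta+1)}$, the conclusion of Theorem \ref{general} is the second inequality in \eqref{main2}.\qed

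\section{Some remarks about other weights and the constant}\label{remarks}

\subsection{General weights}

Theorem \ref{general} also contains the two Paley-type inequalities \cite[Theorems 3.1 and 3.8]{Yo18}. For a weight $w>0$ on $\Irr(\g)$ with $C_w=\sup_{t>0}t\sum_{w(\alpha)\geq t}n_\alpha^2<\infty$, take $d_\alpha=n_\alpha$ and $\rho_\alpha=C_w/w(\alpha)$. This gives
\[\sum_{\alpha\in\Irr(\g)}w(\alpha)^{2-p}n_\alpha^{2-\frac p2}\|\widehat f(\alpha)\|_{HS}^p\leq\frac{4C_w^{2-p}}{p-1}\|f\|_p^p.\]
Under \eqref{RD}, let $w>0$ be a weight on $\{0,1,2,\dots\}$ with
\[C_w=\sup_{t>0}\ t\sum_{k:\,w(k)\geq t(1+k)^\beta}(1+k)^{2\beta}<\infty.\]
Then $d_k=C(1+k)^\beta$ and $\rho_k=C^2C_w(1+k)^\beta/w(k)$ satisfy \eqref{hyp}, so
\[\sum_{k\geq0}w(k)^{2-p}\|P_kf\|_2^p\leq\frac{4(CC_w)^{2-p}}{p-1}\|f\|_p^p.\]

\subsection{Sharpness of the constant}

The sharpness of the exponents for particular quantum groups is a separate result \cite[Section 6]{Yo18}, which we do not revisit. As for the constant, the factor $1/(p-1)$ cannot be improved. On $\tor$, Theorem \ref{main}(1) with $C=2$ and $\gamma=1$ gives \eqref{HL} with $C_p\leq8/(p-1)$. Conversely, the Fej\'er kernel $F_N$ satisfies $\widehat{F_N}(n)=(1-|n|/N)_+$ and $\|F_N\|_p^p\leq\|F_N\|_\infty^{p-1}\|F_N\|_1=N^{p-1}$. Hence any admissible $C_p$ satisfies
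\[C_p\geq\lim_{N\to\infty}\frac1N\sum_{m=1}^N\Big(\frac mN\Big)^{p-2}\Big(1-\frac mN\Big)^2=\frac{2}{(p-1)p(p+1)}\geq\frac{1}{3(p-1)}.\]

\end{document}
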